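\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\def\RR{\mathbb{R}}\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}
\def\eps{\varepsilon}\def\la{\langle}\def\ra{\rangle}
\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}
\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}

\title{\textbf{From individuals to local Lotka-Volterra cross-diffusion:
sharp thresholds for the interaction range}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fontbona and M\'el\'eard derived a nonlocal cross-diffusion system from a
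population of order $K$ of moving, reproducing and competing individuals. They
left open the passage to local cross-diffusion as the interaction range $\eps$
vanishes. We take both limits at once, in any dimension, on any time interval
on which the local system has a smooth solution, whatever its size. Under a
linear stability condition, the empirical densities converge uniformly if and
only if $K\eps^d/\log K\to\infty$. The condition holds for every
Shigesada-Kawasaki-Teramoto (SKT) system, with any number of species and no
symmetry assumption. For general coefficients the logarithm is needed even for
weak convergence. For the fully coupled two-species SKT system, with Gaussian
kernels for instance, we remove it: the densities converge in $L^2$ if and only
if $K\eps^d\to\infty$. Both results come with rates.
\end{abstract}

\section{Introduction}

Species whose members move faster in crowded places can segregate in space. The
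standard description of this effect, due to \citet{SKT}, lets the diffusivity at
a point depend on the densities at that same point. The purpose of this paper is
to derive such systems from the behavior of individuals, and to determine how
many neighbors an individual must perceive for the derivation to be valid.

We use the model of \citet{FM}. Individuals of $M$ species diffuse in $\RR^d$,
reproduce and die. Each has weight $1/K$, and senses the others through kernels
$G^{ij}_\eps,H^{ij}_\eps,C^{ij}_\eps$ of range $\eps$. The main theorem of that
paper states that, for fixed $\eps$ and $K\to\infty$, the empirical measures
converge to the unique solution of
\begin{equation}\label{nonlocal}
\begin{split}
\partial_tu^i={}&\nabla^2:\big(a^i(x,(G^{ij}_\eps*u^j)_j)\,u^i\big)
-\nabla\cdot\big(b^i(x,(H^{ij}_\eps*u^j)_j)\,u^i\big)\\
&+\Big(r_i-\sum_jc_{ij}\,C^{ij}_\eps*u^j\Big)u^i .
\end{split}
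\end{equation}
The authors also localize the competition kernels. They pose as an open problem
the localization of $G$ and $H$, and with it the individual-based derivation of
\begin{equation}\label{local}
\partial_tu^i=\nabla^2:\big(a^i(x,u)u^i\big)-\nabla\cdot\big(b^i(x,u)u^i\big)
+\Big(r_i-\sum_jc_{ij}u^j\Big)u^i .
\end{equation}
The main example is the SKT system, for which
\begin{equation}\label{skt}
a^i(x,v)=\Big(\mu_i+\sum_j\alpha_{ij}v_j\Big)I,\qquad \mu_i>0,\quad\alpha_{ij}\ge0 .
\end{equation}

We solve this problem on the whole lifespan of smooth solutions. The relevant
parameter is $n=K\eps^d$, the typical number of neighbors of an individual.
Theorem \ref{th1} treats general coefficients under a stability condition that
\eqref{skt} always satisfies. For centered kernels it bounds the uniform error on
the densities by $\eps^2+(\log K/n)^{1/2}$, as soon as $n\ge C\log K$. Theorem
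\ref{th2} treats the two-species SKT system, with or without self-diffusion. It
bounds the $L^2$ error by $\eps^2+n^{-1/2}$, as soon as $n\ge C$. Both thresholds
are sharp.

The deterministic limit $\eps\to0$ was obtained by \citet{Mou} for triangular
systems, and by \citet{DM} for nonlocal systems that inherit an entropy. These are
compactness results, which reach global weak solutions but give no rate. At fixed
range, rates in $K$ are studied by \citet{FMH}. Joint limits go back to
\citet{Oel} for interaction in the drift and to \citet{JM} for interaction in the
diffusion coefficient. \citet{CDHJ} derived SKT-type systems, without births and
deaths, under a smallness condition and for $\eps^{-1}$ at most a small power of
$\log K$. The recent fluctuation theorem of \citet{Hub} has the same two
restrictions. Polynomial scales have been reached for models whose limit is still
nonlocal \citep{LCZ,BC}, and the full range $n\to\infty$ for the scalar porous
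medium equation \citep{PME}.

The result closest to Theorem \ref{th2} is that of \citet{BBM}, which extends
\citet{BMM}. They consider two species of random walks on a one-dimensional
lattice, with Lipschitz motilities and no self-diffusion. They only need the
number $n$ of individuals per site to diverge, and their random error is
$n^{-1/4}$ in the norm that we use. They require a smallness condition, which for
\eqref{skt} reads
$\alpha_{12}\alpha_{21}\|u^1\|_\infty\|u^2\|_\infty<\mu_1\mu_2$. We borrow from
these works the idea of a stability estimate in $H^{-1}$. The smallness condition
is removed by coupling the two species inside the norm, through an identity that
is new to our knowledge.

We will use the following notation.
\begin{itemize}
\item $\cS$ is the Schwartz space, $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$,
$\hat\rho(\xi)=\int e^{-i\xi\cdot x}\rho(x)dx$ and
$\Theta(x)=(1+|x|^2)^{-(d+2)/2}$.
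\item $\la\cdot,\cdot\ra$ is the duality bracket, summed over the species for vectors.
\item $C$ and $c$ are positive constants. They may depend on the model, on $u$ and
on $T$, but not on $K\ge3$ or $\eps\le1$.
\end{itemize}

\section{The individual-based model}
\subsection{Assumptions}

The following hypotheses are in force throughout.

\medskip\noindent$(\mathbf H)$:
\begin{itemize}
\item[i)] $a^i=\frac12\sigma^i(\sigma^i)^*$, the functions $\sigma^i,b^i$ are
Lipschitz on $\RR^d\times\RR_+^M$, $r_i=r_i(x)\ge0$ and $c_{ij}\ge0$. Moreover
$a^i,b^i,r_i$ extend to smooth functions which are bounded, with all their
derivatives, on $\RR^d\times B$ for every bounded $B\subset\RR^M$.
\item[ii)] $G^{ij},H^{ij},C^{ij}$ are probability densities belonging to $\cS$.
\item[iii)] System \eqref{local} has a nonnegative solution $u\in C^1([0,T];\cS)^M$.
\item[iv)] The initial populations are independent Poisson point processes with
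intensities $Ku^i_0$.
\end{itemize}

For general coefficients we need \eqref{nonlocal}, linearized at $u$, to be
stable at all wavelengths.

\medskip\noindent$(\mathbf S)$: There is $c>0$ such that for all
$(t,x)\in[0,T]\times\RR^d$, all unit vectors $\omega$ and all $s\ge0$, the
eigenvalues of the matrix
\[
\Big(\delta_{ij}\,\omega^*a^i(x,u)\omega
+u^i\;\omega^*\partial_{v_j}a^i(x,u)\omega\;\hat G^{ij}(s\omega)\Big)_{i,j},
\qquad u=u(t,x),
\]
have real part at least $c$.

\medskip
The case $s=0$ is Petrovskii's condition for \eqref{local}, which underlies the
local existence theory \citep{Ama,GM}. For \eqref{skt} that case is known
\citep{CJ}. The kernels do no harm.

\begin{lem}\label{gersh}
The coefficients \eqref{skt} satisfy $(\mathbf S)$ for all $M$, all kernels and
all $u\ge0$.
\end{lem}
\begin{proof}
If all $u^i>0$, conjugation by $\mathrm{diag}(u^i)$ gives the matrix with entries
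$\delta_{ij}(\mu_i+\sum_k\alpha_{ik}u^k)+\alpha_{ij}u^j\hat G^{ij}$. Since
$|\hat G^{ij}|\le1$, Gershgorin's theorem gives $(\mathbf S)$ with
$c=\min_i\mu_i$. The case $u\ge0$ follows by continuity.
\end{proof}

\subsection{The population process}

The state of species $i$ is $\nu^i_t=\frac1K\sum_k\delta_{X^{k,i}_t}$. Each
individual is driven by its own Brownian motion and has generator
$a^i:\nabla^2+b^i\cdot\nabla$, the arguments being those of \eqref{nonlocal} with
$\nu_t$ in place of $u$. It gives birth at its position at rate $r_i$, and dies at
rate $D^i=\sum_jc_{ij}C^{ij}_\eps*\nu^j_t$. The process is constructed in Section 2
of \citet{FM}, whose $a^i$ is twice ours. By It\^o's formula, for $f\in C^{1,2}_b$,
\begin{equation}\label{ito}
d\la\nu^i_t,f_t\ra=\big\la\nu^i_t,\partial_tf+a^i:\nabla^2f+b^i\cdot\nabla f
+(r_i-D^i)f\big\ra dt+\la d\cM^i_t,f_t\ra .
\end{equation}
The last term is a martingale with jumps at most $\|f\|_\infty/K$ and predictable
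bracket
\begin{equation}\label{bracket}
\frac1K\int_0^t\big\la\nu^i_s,\,2\nabla f^*a^i\nabla f+(r_i+D^i)f^2\big\ra ds .
\end{equation}

\begin{lem}\label{confine}
Let $n\ge1$, $p\ge1$ and $R=K^{p+3}$. Let $\Omega_p$ be the event that, up to time
$T$, the total mass is at most $K$ and all individuals are in $B(0,R)$. Then
$\PP(\Omega_p^c)\le C_pK^{-p}$.
\end{lem}
\begin{proof}
By comparison with a Yule process, all moments of $\sup_t\la\nu_t,1\ra$ are
bounded. Take $f=(1+|x|^2)^{1/2}$ in \eqref{ito}, after localization. As
$\eps^{-d}\le K$, the drift of $\la\nu,f\ra$ is at most
$C\la\nu,f\ra+CK^2(1+\la\nu,1\ra^3)$. Gronwall's lemma and optional stopping give
$\PP(\sup_t\la\nu_t,f\ra\ge y)\le CK^2/y$. Choose $y=R/K$.
\end{proof}

\section{Large population and short range limit}

Densities are measured with a probability density $\rho\in\cS$, for instance one
of the interaction kernels. Set $q=2$ if $\rho$ and all the kernels are centered,
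and $q=1$ otherwise. Limits are taken along sequences with $K\to\infty$ and
$\eps\to0$, and we assume $u_0\ne0$.

\begin{theo}\label{th1}
Assume $(\mathbf H)$ and $(\mathbf S)$. For all $\rho$ and $p\ge1$ there is $C$
such that, if $\eps\le1/C$ and $K\eps^d\ge C\log K$, then with probability at least
$1-CK^{-p}$,
\begin{equation}\label{rate1}
\sup_{t\le T}\|\rho_\eps*\nu_t-u_t\|_\infty
\le C\bigg(\eps^q+\sqrt{\frac{\log K}{K\eps^d}}\bigg).
\end{equation}
The left side tends to $0$ in probability for every $\rho$ if and only if
$K\eps^d/\log K\to\infty$.
\end{theo}

Letting $K\to\infty$ at fixed $\eps$, by the theorem of \citet{FM} recalled in the
introduction, we obtain the nonlocal-to-local limit. By Lemma \ref{gersh} it covers
all SKT systems, whether or not they have an entropy.

\begin{coro}
Under $(\mathbf H)$ and $(\mathbf S)$, the solution $u^\eps$ of \eqref{nonlocal}
starting from $u_0$ satisfies
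$\sup_{t\le T}\|\rho_\eps*u^\eps_t-u_t\|_\infty\le C\eps^q$ for small $\eps$.
\end{coro}

When $K\eps^d=O(\log K)$, the densities deviate from $u$ by order one somewhere.
For general coefficients these rare places can change the macroscopic behavior.

\begin{prop}\label{trap}
There are a model satisfying $(\mathbf H)$ and $(\mathbf S)$, with $M=d=1$, and
$c>0$ such that, if $1\le K\eps\le c\log K$, then $\nu_T$ does not converge weakly
to $u_T$ in probability.
\end{prop}

For the two-species SKT system this does not happen. We assume

\medskip\noindent$(\mathbf H)'$: $(\mathbf H)$ holds, $M=2$, $a^i$ is given by
\eqref{skt} with $\alpha_{12},\alpha_{21}>0$, and $b^i=b^i(x)$. Moreover
$G^{21}(x)=G^{12}(-x)$ and $\hat G^{11},\hat G^{22}\ge0$.

\medskip\noindent The condition on $G^{ii}$ is no restriction when $\alpha_{ii}=0$.

\begin{theo}\label{th2}
Assume $(\mathbf H)'$. For every $\rho$ there is $C$ such that, if $\eps\le1/C$ and
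$K\eps^d\ge C$, then for all $y\in(0,1]$,
\begin{equation}\label{rate2}
\PP\Big(\sup_{t\le T}\|\rho_\eps*\nu_t-u_t\|_{H^{-1}}^2
+\int_0^T\|\rho_\eps*\nu_t-u_t\|_2^2\,dt>y\Big)
\le\frac Cy\Big(\eps^{2q}+\frac1{K\eps^d}\Big).
\end{equation}
Moreover $\rho_\eps*\nu\to u$ in $L^2([0,T]\times\RR^d)$, in probability and for
every $\rho$, if and only if $K\eps^d\to\infty$.
\end{theo}

\begin{rem}
In both theorems, convergence of the densities implies that
$\la\nu_t,f\ra\to\la u_t,f\ra$ uniformly in $t$ for $f\in C^\infty_c$. The random
error in \eqref{rate2} has the size of the Poisson fluctuations, since
$\EE\|\rho_\eps*(\nu^i_0-u^i_0)\|_2^2=\|\rho\|_2^2\|u^i_0\|_1/n$.
\end{rem}

The proofs are organized as follows, with $w=\nu-u$ throughout.
\begin{itemize}
\item[i)] Section \ref{sec4} proves \eqref{rate1}, scale by scale.
\item[ii)] Section \ref{sec5} proves \eqref{rate2}, by an independent energy argument.
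\item[iii)] Section \ref{sec6} proves the necessity statements and Proposition
\ref{trap}.
\end{itemize}

\section{Uniform convergence}\label{sec4}

Here $\eps$ is small and $n\ge\log K$. The square of the fluctuations feeds each of
the $\log(1/\eps)$ dyadic scales. Bounding it by its supremum $\log K/n$ would cost
further logarithms. Its time averages are only of order $1/n$, so we propagate both
quantities.

\subsection{Norms}

Let $(\Pi_j)_{j\ge0}$ be Littlewood-Paley projectors, with symbols supported in
$\{|\xi|\le2\}$ for $j=0$ and in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ otherwise
\citep{BCD}. Let $\tilde\Pi_j=\sum_{|l-j|\le3}\Pi_l$. Write $w_j=\Pi_jw$ and
$w_{\le l}=\sum_{j\le l}w_j$, and set
\[
J=\lceil\log_2(1/\eps)\rceil\le C\log K,\qquad \theta_j=2^{-(d+1)(j-J)_+}.
\]
Given a final time $t$ and $f$ on $[0,t]\times\RR^d$, extended by zero, put
\[
\|f\|_{(\infty)}=\sup|f|,\qquad
\|f\|_{(k)}^2=\sup_x\ \sup_{|I|=4^{-k}}4^k\int_I|f(s,x)|^2ds\quad(k\ge0),
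\]
where $I$ ranges over intervals. Convolutions with integrable kernels are bounded
for these norms, so the usual estimates for frequency-localized functions apply.
Define the following nondecreasing functions of $t$:
\[
\sA=\sum_j\theta_j\|w_j\|_{(\infty)},\quad
e^k_l=2^{-l}\sA+\sum_{j\le l}2^{j-l}\theta_j\|w_j\|_{(k)},\quad
\beta_k^2=\sum_{l\ge k}(e^k_l)^2,\quad \sB^2=\sum_k\theta_k\beta_k^2 .
\]
By Young's inequality for sequences,
\begin{equation}\label{envelope}
\sum_le^\infty_l\le C\sA,\qquad
\beta_k^2\le C(e^\infty_k)^2+C\sum_{j\ge k}\theta_j^2\|w_j\|_{(k)}^2 .
\end{equation}
We have $\sum_j\theta_j2^{jd}\le C\eps^{-d}$. Hence $\sA$ and $\sB$ are finite and
right continuous, by dominated convergence, and their jumps are at most $C/n$. For
a small $\eta\le1/2$, fixed at the end, let
\[
\tau=T\wedge\inf\{t:\sA(t)+\sB(t)>\eta\}.
\]

Expanding $\la w,h\ra=\sum_l\la w_l,\tilde\Pi_lh\ra$ and using
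$\theta_j2^{-(d+1)(l-j)_+}\le\theta_l$, we get
\begin{equation}\label{dual}
\theta_j|\la w(s),h\ra|\le C\sA(s)\max_{r\le d+1}2^{-jr}\|\nabla^rh\|_1 .
\end{equation}
The same holds with $\rho_\eps*w$ in place of $w$. Taking $j=J$ gives
$\|\rho_\eps*w\|_\infty\le C\sA$, for $\rho\in\cS$ and for $\rho=\Theta$. Before
$\tau$, balls of radius $\eps$ therefore have mass at most $C\eps^d$, the
coefficients in \eqref{bracket} are bounded, and
\begin{equation}\label{mass}
\big\la\nu^i,\Theta(2^j(x-\cdot))\big\ra\le C2^{-d(j\wedge J)} .
\end{equation}

\subsection{Freezing the coefficients}

Let $V$ be the list of all $G^{ij}_\eps*w^j$, $H^{ij}_\eps*w^j$, $C^{ij}_\eps*w^j$,
and $\bar V$ the same list for $u$. Evaluated at $\nu$, the right side of
\eqref{nonlocal} has the form
$\sum_{|\gamma|\le2}\partial^\gamma(A^i_\gamma(x,\bar V+V)\nu^i)$. By Taylor's formula,
\begin{gather}
dw=\sum_{|\gamma|\le2}\partial^\gamma(L_\gamma w+Q_\gamma)\,dt+E\,dt+d\cM,\label{eqw}\\
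(L_\gamma w)^i=A^i_\gamma(x,\bar V)w^i+u^i\,\partial_vA^i_\gamma(x,\bar V)V.\notag
\end{gather}
Here $E$ is the difference of the right sides of \eqref{nonlocal} and \eqref{local}
at $u$, so $\|E\|_\infty+\|E\|_2\le C\eps^q$. Each $Q^i_\gamma$ is a finite sum of
terms
\begin{equation}\label{Q}
Q=F(s,x,V)\,\tilde w,\qquad F(s,x,0)=0,
\end{equation}
where $\tilde w$ is a component of $w$ or of $V$. All derivatives of $F$ in $(x,V)$
are bounded for bounded $V$, uniformly in $\eps$.

Freeze at a point $(t,x)$ the coefficients of
$\sum_{|\gamma|=2}\partial^\gamma L_\gamma$. The result is a Fourier multiplier
$-|\xi|^2B(\xi)$ with $|\nabla^rB|\le C|\xi|^{-r}$. The matrix $B(\xi)$ is within
$O(\eps)$ of the one in $(\mathbf S)$ with $s\omega=\eps\xi$. So a fixed contour in
the open right half-plane encloses the spectra of all these matrices and stays away
from them. By Cramer's rule the resolvents are bounded on it, and Cauchy's formula
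gives $|\nabla_\xi^re^{-s|\xi|^2B(\xi)}|\le C|\xi|^{-r}e^{-cs|\xi|^2}$. Let
$S^{t,x}_j(s,\cdot)$ be the kernel of this multiplier composed with $\Pi_j$. By
Fourier inversion, for $s\le T$,
\begin{equation}\label{kernel}
|\nabla^rS^{t,x}_j(s,y)|\le C2^{j(d+r)}e^{-c4^js}\,\Theta(2^jy).
\end{equation}
For $j=0$ this follows instead from the smoothness of $|\xi|^2B(\xi)$. The same
bound holds with $\tilde\Pi_j$ in place of $\Pi_j$. It holds with an extra factor
$4^j$ for the first derivatives in $s$, $t$ and $x$. Define
\[
z_j(t,x)=S^{t,x}_j(t)*w(0)(x)+\int_0^{t\wedge\tau}S^{t,x}_j(t-s)*d\cM_s(x),
\]
and let $\cT_j$ be the space-time convolution with
$\mathbf 1_{s>0}2^{j(d+2)}e^{-c4^js}\Theta(2^jy)$.

\begin{lem}\label{duhamel}
For $t\le\tau$, at the point $(t,x)$,
\[
\theta_j|w_j|\le\theta_j|z_j|+C\int_0^t2^je^{-c4^j(t-s)}(\sA(s)+\eps^q)\,ds
+C\theta_j\sum_\gamma\cT_j|\Pi_jQ_\gamma| .
\]
\end{lem}
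\begin{proof}
Test \eqref{eqw} against $S^{t,x}_j(t-s,x-\cdot)$. The frozen part cancels. What
remains of the second order linear terms is the pairing of $w$ or $V$ with functions
\[
h(y)=\partial^\gamma S^{t,x}_j(t-s,x-y)\,\big(k(s,y)-k(t,x)\big),
\]
where $k$ is a coefficient of $L_\gamma$. By \eqref{kernel},
$2^{-jr}\|\nabla^rh\|_1\le C4^j(2^{-j}+t-s)e^{-c4^j(t-s)}$. After decreasing $c$,
\eqref{dual} gives the integral in the statement. The lower order linear terms and
$E$ are bounded in the same way. For $Q_\gamma$ write $\Pi_j=\tilde\Pi_j\Pi_j$ and
use \eqref{kernel}.
\end{proof}

\subsection{The noise}

We use Bernstein's inequality \citep[Appendix B]{SW}: a martingale $X$ with $X_0=0$,
jumps at most $b$ and bracket at most $v$ satisfies
$\PP(\sup|X|>2\sqrt{vy}+2by)\le2e^{-y}$. It also applies to compensated Poisson
integrals. Set
\[
v_j=2^{-|j-J|}/n,\qquad\Lambda_j=\lceil\log K\rceil+j,\qquad\text{so that }
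v_j\Lambda_j\le C .
\]

\begin{lem}\label{noise}
With probability at least $1-CK^{-p}$, the event $\Omega_p$ holds and, for all $j$,
all $|x|\le2R$ and all intervals $I\subset[0,T]$,
\[
\sup_{t\le T}\theta_j^2|z_j(t,x)|^2\le Cv_j\Lambda_j,\qquad
4^j\int_I\theta_j^2|z_j(t,x)|^2dt\le Cv_j(\Lambda_j+4^j|I|).
\]
\end{lem}
\begin{proof}
Fix $j$, $x$, at most $\Lambda_j$ times $t_l\in[0,T]$ spaced by $4^{-j}$, and vectors
$\zeta_l\in\RR^M$ with $\sum|\zeta_l|^2=1$. Then
$\sum_l\zeta_l\cdot z_j(t_l,x)=\la w(0),f_0\ra+\int_0^\tau\la d\cM_s,f_s\ra$ for a
deterministic $f$ with
\[
|f_s|+2^{-j}|\nabla f_s|\le Cg(s)2^{jd}\Theta(2^j(x-\cdot)),\qquad
g(s)=\sum_{l:\,t_l\ge s}|\zeta_l|e^{-c4^j(t_l-s)} .
\]
Young's inequality gives $g\le C$ and $4^j\int g^2\le C$. After multiplication by
$\theta_j$, the jumps are at most $C\theta_j2^{jd}/K\le Cv_j$. By \eqref{bracket}
and \eqref{mass}, the bracket is at most
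$C\theta_j^22^{2jd-d(j\wedge J)}/K\le Cv_j$. The initial Poisson term obeys the same
bounds. Apply Bernstein's inequality to each point of a $\frac12$-net of the unit
sphere, of cardinality at most $5^{M\Lambda_j}$. Since $v_j\Lambda_j\le C$,
integrating the tail gives
\[
\Big\|\sum_l\theta_j^2|z_j(t_l,x)|^2\Big\|_{L^{\Lambda_j}(\PP)}\le Cv_j\Lambda_j .
\]
Averaging over a common shift of the $t_l$, we get the same moment bound for
$4^j\int_I\theta_j^2|z_j|^2dt$ when $|I|\le\Lambda_j4^{-j}$. By Markov's inequality,
for fixed $t$, $x$ and such an $I$, the two claimed bounds fail with probability at
most $e^{-p'\Lambda_j}$. Here $p'$ is arbitrary, at the price of enlarging $C$.

It remains to discretize. Integration by parts gives
\[
z_j(t,x)=\Pi_j\cM_{t\wedge\tau}(x)+S^{t,x}_j(t)*w(0)(x)
+\int_0^t(\partial_sS^{t,x}_j)(t-s)*\cM_{s\wedge\tau}(x)\,ds .
\]
On $\Omega_p$, \eqref{ito} implies $|\la\cM_s,f\ra|\le K^C\|f\|_{C^2_b}$. So $z_j$ is
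Lipschitz in $x$, and its last two terms are Lipschitz in $t$, with constant
$(K2^j)^C$. Take a grid of $[0,T]\times B(0,2R)$ whose mesh is a large negative power
of $K2^j$. The corresponding errors are then at most $v_j$. The oscillation of
$\theta_j\Pi_j\cM_{t\wedge\tau}(x)$ over one time step is at most
$C\sqrt{v_j\Lambda_j}$ outside an event of probability $e^{-p'\Lambda_j}$, again by
Bernstein's inequality. Cover $[0,T]$ by consecutive intervals of length
$\Lambda_j4^{-j}$. For each $j$ there are at most $(K2^j)^C$ events to exclude, and
a union bound with $p'$ large concludes.
\end{proof}

\subsection{The nonlinear terms}

\begin{lem}\label{nonlin}
Let $Q$ be as in \eqref{Q} and $\sA\le1$. Then
$\theta_j\cT_j|\Pi_jQ|\le f_j+\theta_jh_j$, where
\[
\|f_j\|_{(k)}\le C\sA\,e^k_{j+2}\quad(k\le\infty),\qquad
\|h_j\|_{(\infty)}\le C\beta_j^2,\qquad
\|h_j\|_{(k)}\le C\beta_j\beta_k\quad(k\le j).
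\]
\end{lem}
\begin{proof}
We use Meyer's telescoping argument \citep[Chapter 2]{BCD}. Since
$F(V_{\le l})\tilde w_{\le l}\to Q$ as distributions, $Q$ is a sum of finitely many
series $\sum_lm_lg_l$, of the two types
\[
(m_l,g_l)=\big(F(V_{\le l}),\,\tilde w_l\big),\qquad
(m_l,g_l)=\Big(\theta_l^2\,\tilde w_{<l}\int_0^1\partial_VF(V_{<l}+yV_l)dy,\
\theta_l^{-2}V_l\Big).
\]
The kernels are in $\cS$, so $\|V_l\|_{(k)}\le C_r2^{-r(l-J)_+}\|w_l\|_{(k)}$ for
every $r$. Hence $\|g_l\|_{(k)}\le C\|w_l\|_{(k)}$, and
\begin{align*}
\|\nabla^rV_{\le l}\|_{(\infty)}&\le C2^{r(l\wedge J)}\sA,&
\|\nabla^{r+1}V_{\le l}\|_{(k)}&\le C2^{r(l\wedge J)}2^le^k_l,\\
\theta_l\|\nabla^r\tilde w_{<l}\|_{(\infty)}&\le C2^{rl}\sA,&
\theta_l\|\nabla^{r+1}\tilde w_{<l}\|_{(k)}&\le C2^{rl}2^le^k_l
\end{align*}
for $r\ge0$. The bounds on $V_{\le l}$ also hold for $V_{<l}+yV_l$. For both types
we deduce
\[
|m_l|+2^{-l}|\nabla m_l|\le C\sA,\qquad
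\|\nabla^{d+2}m_l\|_{(k)}\le C2^{(d+2)l}\theta_le^k_l .
\]
Indeed, in each term of the chain rule we put one differentiated factor in
$\|\cdot\|_{(k)}$ and the others in $\|\cdot\|_{(\infty)}$. If all derivatives fall
on the variable $x$ of $F$, the term is at most $C\sA\le C2^le^k_l$.

For $l\le j+2$ the first bound gives
$\theta_j\|\Pi_j(m_lg_l)\|_{(k)}\le C\sA\,2^{l-j}\theta_l\|w_l\|_{(k)}$. These terms
make up $f_j$. For $l\ge j+3$, comparison of the Fourier supports shows that
$\Pi_j(m_lg_l)=\Pi_j(g_l\,\tilde\Pi_lm_l)$, and the second bound gives
$\|\tilde\Pi_lm_l\|_{(k)}\le C\theta_le^k_l$. As $\Theta*\Theta\le C\Theta$, we may take
\[
h_j=C\,\cT_j\sum_{l\ge j+3}|g_l|\,|\tilde\Pi_lm_l| .
\]
Let $k\le j$. By Cauchy-Schwarz, the averages of the last sum over time intervals of
length $4^{-k}$ are at most $C\beta_k^2$, at every $x$. The same is then true of
$h_j$. Moreover $\cT_j$ is dominated by a summable superposition of such averages with
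$k=j$, so $h_j\le C\beta_j^2$. Multiplying these two bounds gives the last claim.
\end{proof}

\begin{proof}[Proof of \eqref{rate1}]
Work on the event of Lemma \ref{noise} and put $\varrho=\eps^q+(\log K/n)^{1/2}$. For
$|x|>2R$, the definition of $\Omega_p$ and the decay of $u$ give directly
$\theta_j|w_j|\le C\theta_j2^{jd}/K\le Cv_j$. For $|x|\le 2R$ we use the three lemmas.

At time $0$ they give $\sA+\sB\le C\varrho$. So, once $\varrho$ is small compared
with $\eta$, we have $\tau>0$ and $\sA+\sB\le2\eta$ on $[0,\tau]$. On this interval,
summing the suprema over $j$ yields
\begin{equation}\label{closeA}
\sA(t)\le C\varrho+C\int_0^t\frac{\sA(s)}{\sqrt{t-s}}\,ds+C\sA(t)^2+C\sB(t)^2 .
\end{equation}
For $j\ge k$ the lemmas also give
\[
\theta_j^2\|w_j\|_{(k)}^2\le C\Big(v_j(1+\Lambda_j4^{k-j})+4^{-j}(\sA+\eps^q)^2
+\sA^2(e^k_{j+2})^2+\theta_j^2\beta_j^2\beta_k^2\Big).
\]
Sum over $j\ge k$, and then over $k$ with weights $\theta_k$. Since
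$\sum_k\theta_k\le C\log K$, $\sum_jv_j\le3/n$ and
$\sum_jv_j\Lambda_j\le C\log K/n$, we obtain from \eqref{envelope}
\[
\sB^2\le C\varrho^2+C\sA^2+C(\sA^2+\sB^2)\sB^2 .
\]
The constants do not depend on $\eta$. For small $\eta$ this gives
$\sB\le C(\varrho+\sA)$, and the quadratic terms of \eqref{closeA} can be absorbed.
The singular Gronwall lemma yields $\sA(\tau)+\sB(\tau)\le C\varrho$. If $\varrho$ is
small this is less than $\eta$, so $\tau=T$ by right continuity. Finally
$\|\rho_\eps*\nu-u\|_\infty\le C\sA+C\eps^q$.
\end{proof}

\section{Two species: the whole range $K\eps^d\to\infty$}\label{sec5}

We now assume $(\mathbf H)'$. Species are written as subscripts and time is omitted.
Multiply $\nu_1,u_1$ by $\alpha_{21}$ and $\nu_2,u_2$ by $\alpha_{12}$. This standard
change of units multiplies the weights of the atoms and the $c_{ij}$ by constants. It
reduces the diffusivities to
\[
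A_1=\mu_1+\alpha_1G^{11}_\eps*\nu_1+G^{12}_\eps*\nu_2,\qquad
A_2=\mu_2+\alpha_2G^{22}_\eps*\nu_2+G^{21}_\eps*\nu_1,
\]
with $\alpha_i\ge0$. Let $\bar A_i$ be the same expressions with $u$ in place of $\nu$,
and set
\[
W_{ij}=G^{ij}_\eps*w_j,\qquad Y_i=A_i-\bar A_i,\qquad
\lambda=\frac{u_1+u_2}{\mu_1+\mu_2},\qquad\pi_i=1+(1+\alpha_i)\lambda .
\]
The difference of the fluxes can be written in two ways:
\begin{equation}\label{flux}
F_i:=A_i\nu_i-\bar A_iu_i=A_iw_i+u_iY_i=\bar A_iw_i+\nu_iY_i .
\end{equation}

The idea is easiest to see for the local fluxes $p_i(v)=\mu_iv_i+v_1v_2$. If
$v=u+w\ge0$, then
\[
\sum_i\big(w_i+\lambda(w_i-w_{3-i})\big)\big(p_i(v)-p_i(u)\big)
=\sum_i\big((1+\lambda)\mu_i+v_{3-i}\big)w_i^2 .
\]
So the flux is strictly monotone at $u$, for a scalar product depending on $u$,
however far $v$ is from $u$. We prove a version of this for atomic measures and
nonlocal fluxes.

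\subsection{The energy}

Let $\kappa$ be a small parameter, to be fixed. Assume $\eps\le\kappa$ and put
\[
\delta=\kappa\eps,\qquad m=d+1,\qquad\Phi=(1-\delta^2\Delta)^{-m},\qquad
\Gamma=(\kappa^{-2}-\Delta)^{-1}.
\]
Constants depending on $\kappa$ are written $C_\kappa$. The symbol $o(1)$ denotes a
constant that tends to $0$ with $\kappa$, uniformly in $\eps$, $K$, $t$ and $\nu$.

The kernel $\phi$ of $\Phi$ is a mixture of centered Gaussians, with exponential
tails at scale $\delta$. It is a multiple of $y^sK_s(y)$, where $y=|x|/\delta$,
$s=m-d/2$ and $K_s$ is the modified Bessel function. From $(y^sK_s)'=-y^sK_{s-1}$
and $K_{s-1}\le K_s$ we get
\begin{equation}\label{loglip}
|\nabla\phi|\le\phi/\delta .
\end{equation}
Define $\|f\|_{s,-}^2=\la f,\Gamma^{-s}\Phi f\ra$ and
$\|f\|_{s,+}^2=\la f,\Gamma^{-s}\Phi^{-1}f\ra$. The norms $\|\cdot\|_{-s,-}$ and
$\|\cdot\|_{s,+}$ are dual, and $\|f\|_{s-1,\pm}\le\kappa\|f\|_{s,\pm}$. Also
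\[
\|f\|_{0,+}^2=\int|f|_\delta^2,\qquad
|f|_\delta^2:=\sum_{r=0}^m\binom mr\delta^{2r}|\nabla^rf|^2 .
\]
We say that $P$ has \emph{order} $r$ if $\|Pf\|_{s-r,+}\le C_s\|f\|_{s,-}$ for all $s$.

\begin{lem}\label{calc}
Let $h$ range over a bounded subset of $\RR+\cS$ and let $r\in\{0,1\}$. Let $P$ be a
matrix whose entries are linear combinations of $\Phi$ and of convolutions
$\rho_\eps*$, with $\rho\in\cS$.
\begin{itemize}
\item[a)] Multiplication by $h$ is bounded for each of the norms. The operators
$\Gamma^rP$, $[h,\Gamma^rP]$ and $\kappa^{-1}(1-\Phi)\rho_\eps*$ have orders $-2r$,
$-2r-1$ and $0$.
\item[b)] If $h\ge0$ and the symbol of $P$ is Hermitian and at least
$-C\kappa\hat\phi$, then $\la hf,\Gamma^rPf\ra\ge-o(1)\|f\|_{-r,-}^2$.
\end{itemize}
\end{lem}
\begin{proof}
a) Let $\omega(\xi)=(\kappa^{-2}+|\xi|^2)^{1/2}$. Since $\delta\le\eps\le\kappa$, the
symbol $k$ of $\Gamma^rP$ satisfies $|k|+\omega|\nabla k|\le C\omega^{-2r}\hat\phi$.
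Also $(1-\hat\phi)|\hat\rho(\eps\xi)|\le C\kappa\hat\phi$. Between two points
$\xi,\zeta$, the weights $\omega$ and $\hat\phi$ change by a factor at most
$C(1+|\xi-\zeta|)^C$. Up to a constant, multiplication and the commutator have
Fourier kernels $\hat h(\xi-\zeta)$ and $\hat h(\xi-\zeta)(k(\zeta)-k(\xi))$. The mean
value theorem and Young's inequality give the claims.

b) For $\eta>0$ let $g=\sqrt{h+\eta}$. The left side equals
\[
\la gf,\Gamma^rP(gf)\ra+\la gf,[g,\Gamma^rP]f\ra-\eta\la f,\Gamma^rPf\ra
\ge-(C_\eta\kappa+C\eta)\|f\|_{-r,-}^2 .\qedhere
\]
\end{proof}

Identifying kernels with convolution operators, define the symmetric operators
\[
\Sigma=\begin{pmatrix}(1+\alpha_1)\Phi+\alpha_1G^{11}_\eps&-G^{12}_\eps\\
-G^{21}_\eps&(1+\alpha_2)\Phi+\alpha_2G^{22}_\eps\end{pmatrix},\qquad
\cK=\Gamma\Phi+\tfrac12(\lambda\Gamma\Sigma+\Gamma\Sigma\lambda).
\]
The energy and the dissipation are
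\[
\cE=\tfrac12\la w,\cK w\ra,\qquad\cD=\|w\|_{0,-}^2+\sum_i\la\nu_i,Y_i^2\ra .
\]
We have $\hat G^{ii}\ge0$ and $|\hat G^{12}(\eps\xi)|\le(1+C\kappa)\hat\phi$. So part
b) applies to $\Sigma$, and for small $\kappa$,
\begin{equation}\label{equiv}
\tfrac14\|w\|_{-1,-}^2\le\cE\le C\|w\|_{-1,-}^2 .
\end{equation}

\subsection{Monotonicity of the flux}

Let $z_i=\Phi w_i$. We measure the size of $w$ near a point by
\[
N=\big(\Theta_\eps*(|z_1|_\delta^2+|z_2|_\delta^2)\big)^{1/2},\qquad
\int N^2\le C\|w\|_{0,-}^2 .
\]
From
\begin{equation}\label{parts}
\la w_i,f\ra=\sum_r\binom mr\delta^{2r}\int\nabla^rz_i\cdot\nabla^rf
\end{equation}
and Cauchy-Schwarz we get $|\rho_\eps*w_i|\le CN$, for $\rho\in\cS$ and for
$\rho=\Theta$. In particular $\Theta_\eps*\nu_i\le C(1+N)$. Moreover $N(x)\le CN(y)$
for $|x-y|\le\eps$. Therefore
\begin{equation}\label{NN}
\la\nu_i,N\wedge N^2\ra\le C\int(1+N)(N\wedge N^2)\le C\|w\|_{0,-}^2 .
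\end{equation}
The next lemma replaces Jensen's inequality $(G*w)^2\le G*w^2$, which has no meaning
for atoms.

\begin{lem}\label{jensen}
Let $G\in\cS$ be a probability density, $x\in\RR^d$ and $g=G_\eps(\cdot-x)$. Then
\[
\la w_i,\pi_igz_i\ra\ge(1-o(1))\,\pi_i(x)\la w_i,g\ra^2-o(1)\,(N\wedge N^2)(x).
\]
\end{lem}
\begin{proof}
Drop the index $i$ and write $\Theta^x=\Theta_\eps(\cdot-x)$. We have
$|\pi-\pi(x)|g\le C\kappa\Theta^x$, and
$\delta^r|\nabla^rg|+\delta^r|\nabla^r(\pi g)|\le C\kappa\Theta^x$ for $r\ge1$. By
\eqref{parts} and Leibniz's rule,
\[
\la w,\pi gz\ra\ge\pi(x)\int gz^2-C\kappa N(x)^2,\qquad
\Big|\la w,g\ra-\int gz\Big|\le C\kappa N(x).
\]
Since $(\int gz)^2\le\int gz^2\le CN(x)^2$, this settles the case $N(x)\le1$.

When $N(x)>1$ we use the positivity of $\nu$. Let $f=\sqrt{\pi g}$. For $|h|\le1$ we
have $0\le G(y)+h\cdot\nabla G(y)+C|h|^2\Theta(y)$. Optimizing in $h$ gives
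$|\nabla G|^2\le CG\Theta$, so $|\nabla f|^2\le C\eps^{-2}\Theta^x$. Consequently
\[
k(y,y'):=(f(y)-f(y'))^2\phi(y-y')\ge0\quad\text{satisfies}\quad
\int k(y,y')\,dy'\le C\kappa^2\Theta^x(y).
\]
Symmetrizing, and using $w\otimes w\ge-\nu\otimes u-u\otimes\nu$, we find
\begin{equation}\label{sym}
\la w,f^2\Phi w\ra=\|fw\|_{0,-}^2+\tfrac12\la w\otimes w,k\ra
\ge\|fw\|_{0,-}^2-C\kappa^2N(x).
\end{equation}
For $\eta\in(0,1)$ introduce the smooth functions
\[
\chi_+=\sqrt{(g+\eta^2\Theta^x)/\pi},\qquad\chi_-=\chi_+-\eta\sqrt{\Theta^x/\pi}.
\]
They satisfy $f\chi_-\le g\le f\chi_+$, $\int f(\chi_+-\chi_-)\le C\eta$ and
$\|\chi_\pm\|_{0,+}^2\le\pi(x)^{-1}+C\eta+C_\eta\kappa$. As $\nu\ge0$ and $u$ is bounded,
\[
\la fw,\chi_-\ra-C\eta\le\la w,g\ra\le\la fw,\chi_+\ra+C\eta .
\]
Hence $\pi(x)\la w,g\ra^2\le(1+o(1))\|fw\|_{0,-}^2+o(1)$, and \eqref{sym} concludes.
\end{proof}

\begin{prop}\label{mono}
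For small $\kappa$ and all finite nonnegative measures $\nu_1,\nu_2$,
\[
\la F,(\Phi+\lambda\Sigma)w\ra\ge c\,\cD .
\]
\end{prop}
\begin{proof}
The first component of $(\Phi+\lambda\Sigma)w$ is
$\pi_1z_1+\lambda(\alpha_1W_{11}-W_{12})$, and $Y_1=\alpha_1W_{11}+W_{12}$. Use the
first form of $F_1$ in \eqref{flux} against $\pi_1z_1$, and the second against the
rest. Species 1 contributes $T_1+T_1'$, where
\begin{align*}
T_1&=\la w_1,A_1\pi_1z_1\ra+\la\nu_1,\lambda(\alpha_1^2W_{11}^2-W_{12}^2)\ra,\\
T_1'&=\la\pi_1u_1Y_1,z_1\ra+\la\lambda\bar A_1w_1,\alpha_1W_{11}-W_{12}\ra .
\end{align*}
Species 2 contributes the symmetric expressions $T_2+T_2'$.

We have $(1-\Phi)hG_\eps=(1-\Phi)G_\eps h+(1-\Phi)[h,G_\eps]$. So, by Lemma
\ref{calc} a), replacing $z_1$ by $w_1$ in $T_1'$ costs at most
$C\kappa\|w\|_{0,-}^2$. This turns $T_1'$ into
\[
\alpha_1\la(\pi_1u_1+\lambda\bar A_1)w_1,W_{11}\ra+\la h_1w_1,W_{12}\ra,\qquad
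h_i=\pi_iu_i-\lambda\bar A_i .
\]
The first term is at least $-o(1)\|w\|_{0,-}^2$ by Lemma \ref{calc} b). By the choice
of $\lambda$,
\[
h_1+h_2=u_1+u_2-\lambda(\mu_1+\mu_2)+O(\eps)=O(\eps)\quad\text{in }\cS .
\]
Since $G^{21}_\eps$ is the adjoint of $G^{12}_\eps$, the two mixed terms add up to
\[
\la(h_1+h_2)w_1,W_{12}\ra+\la w_1,[G^{12}_\eps,h_2]w_2\ra=O(\kappa)\|w\|_{0,-}^2 .
\]
Thus $T_1'+T_2'\ge-o(1)\|w\|_{0,-}^2$.

In $T_1$ write
$A_1=\mu_1+\alpha_1\int G^{11}_\eps(\cdot-x)\nu_1(dx)+\int G^{12}_\eps(\cdot-x)\nu_2(dx)$,
and note that $\la w_1,G^{1j}_\eps(\cdot-x)\ra=W_{j1}(x)$. Apply Lemma \ref{calc} b),
with $h=\pi_1-1$, to the constant part. Apply Lemma \ref{jensen} under the integrals.
With \eqref{NN} this gives
\begin{align*}
T_1\ge{}&\mu_1\|w_1\|_{0,-}^2
+(1-o(1))\big(\alpha_1\la\nu_1,\pi_1W_{11}^2\ra+\la\nu_2,\pi_1W_{21}^2\ra\big)\\
&-\la\nu_1,\lambda W_{12}^2\ra-o(1)\|w\|_{0,-}^2 .
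\end{align*}
Add the corresponding bound for $T_2$. Because $(1-o(1))\pi_i-\lambda\ge\frac12$, the
negative term of each species is absorbed by a positive term of the other. What
remains dominates $c\,\cD$, since $Y_1^2\le(1+\alpha_1)(\alpha_1W_{11}^2+W_{12}^2)$.
\end{proof}

\subsection{The energy inequality}

The densities are unbounded in this regime. To control the remaining terms it is
enough to bound the potential
\[
U=\max_i\|\Gamma\Phi\nu_i\|_\infty .
\]
The kernel of $\Gamma\Phi$ is nonnegative, so Schur's test gives
$\|f\nu_i\|_{-1,-}^2\le U\la\nu_i,f^2\ra$. By duality we get the classical form bound
\begin{equation}\label{form}
\la\nu_i,f^2\ra\le U\|f\|_{1,+}^2 .
\end{equation}
With the last expression in \eqref{flux} and Cauchy-Schwarz, it implies
\begin{equation}\label{Fbound}
|\la F_i,f\ra|\le C\sqrt{\kappa\cD}\,\|f\|_{1,+}\qquad\text{when }U\le\kappa .
\end{equation}

\begin{lem}\label{drift}
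Let $\kappa$ be small and $n\ge C_\kappa$. While $U\le\kappa$, the drift of the
semimartingale $\cE$ is at most
$-c\,\cD+C_\kappa(\cE+\eps^{2q}+\la\nu,1\ra/n)$.
\end{lem}
\begin{proof}
Set $\bar r_i=r_i-\sum_jc_{ij}C^{ij}_\eps*u_j$ and $Y_i'=\sum_jc_{ij}C^{ij}_\eps*w_j$.
Then
\[
dw_i=\big(\Delta F_i-\nabla\cdot(b^iw_i)+\bar r_iw_i-Y_i'\nu_i+E_i\big)dt+d\cM^i,
\qquad\|E\|_2\le C\eps^q .
\]
The kernel of $\cK$ is $C^2$, and is bounded by $C_\kappa\eps^{-d}$ together with its
derivatives up to order two. Let $\Psi=\cK w$. By It\^o's formula, applied to the sum
over pairs of individuals, the drift of $\cE$ is
\[
\la F,\Delta\Psi\ra+\la w,b\cdot\nabla\Psi+\bar r\Psi\ra-\sum_i\la\nu_i,Y_i'\Psi_i\ra
+\la E,\Psi\ra+\tfrac12\la w,\partial_t\cK\,w\ra+I .
\]
The correction $I$ comes from the diagonal. By \eqref{bracket} and \eqref{NN},
\[
|I|\le\frac{C_\kappa}n\la\nu,1+N\ra\le\frac{C_\kappa}n\big(\la\nu,1\ra+\cD\big).
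\]

For the first term, $\Gamma^{-1}\cK=\Phi+\lambda\Sigma+P$, where
$P=[\Sigma,\lambda]+\frac12\Gamma^{-1}[\lambda,\Gamma\Sigma]$ has order $-1$. So
$\Delta\Psi=-(\Phi+\lambda\Sigma)w-Pw+\kappa^{-2}\Psi$. Proposition \ref{mono} and
\eqref{Fbound} give
\[
\la F,\Delta\Psi\ra\le-c\,\cD+C\sqrt\kappa\,\cD+C_\kappa\sqrt{\cD\cE}.
\]
Next, $\cK$ and $\partial_t\cK$ have order $-2$, so
$\|\Psi\|_{1,+}\le C\|w\|_{-1,-}\le C\kappa\sqrt\cD$. By Leibniz's rule the second term
is at most $C\kappa\cD$. The fourth and fifth are at most $C(\cE+\eps^{2q})$.

It remains to treat competition. The entries of $\Sigma\Phi^{-1}$ are convolutions
with measures of bounded total variation. Hence
$\|\Psi\|_\infty\le C\|\Gamma\Phi(\nu+u)\|_\infty\le C\kappa$. Use $|Y_i'|\le CN$ and
separate $\{N>1\}$ from $\{N\le1\}$. By \eqref{NN} and \eqref{form},
\[
\la\nu_i,N|\Psi_i|\ra\le\|\Psi\|_\infty\la\nu_i,N\wedge N^2\ra
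+\la\nu_i,N\wedge N^2\ra^{1/2}\la\nu_i,\Psi_i^2\ra^{1/2}\le C\kappa\cD .
\]
Collecting these bounds proves the lemma.
\end{proof}

\subsection{Control of the potential}

For $\eta>0$ let
\[
\tau=T\wedge\inf\Big\{t:\ U_t>\kappa\ \text{ or }\ \int_0^t\cD\ge\eta\Big\}.
\]
Diffusion, at whatever speed, can only lower the Newtonian potential of a density.
This fact is used for deterministic equations by \citet{BDD}. Here it takes the form
of a supermartingale.

\begin{lem}\label{potential}
For $\kappa$ small, $\eta=\eta(\kappa)$ small and $n\ge1$, we have
$\PP(U_\tau\ge\kappa)\le C_\kappa/K$.
\end{lem}
\begin{proof}
Fix $i$, $t_0\ge0$ and $x$. Let $s_0=(t_0-\kappa^2/\mu_i)_+$, and for
$s\in[s_0,t_0]$ put
\[
f_s=\int_{\mu_i(t_0-s)}^{\kappa^2}e^{y\Delta}\phi(\cdot-x)\,dy,\qquad
\psi=e^{\kappa^2\Delta}\phi(\cdot-x).
\]
Because $A_i\ge\mu_i$, we have $\partial_sf+A_i\Delta f\le A_i\psi$. Also
$f\le C\int_0^1(y+\delta^2)^{-d/2}dy\le C\delta^{1-d}$. Choose
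$\vartheta=c\delta^{d-1}$ so that $\vartheta f\le1$, and set
\[
Z_s=\prod_k\big(1+\vartheta f_s(X^{k,i}_s)\big).
\]
The Brownian motions are independent and deaths decrease $Z$. So the drift of $Z$ is
at most $C\vartheta Kg_sZ_s$, where $g_s=\la\nu_i,A_i\psi+|\nabla f_s|+f_s\ra$.

Let $s<\tau$. The function $f_s$ is the image under $e^{\mu_i(t_0-s)\Delta}$ of a
function between $0$ and $C\,\Gamma\phi(\cdot-x)$. Hence
$\la\nu_i,|\nabla f_s|+f_s\ra\le C\kappa(t_0-s)^{-1/2}$. By \eqref{Fbound},
\[
\la\nu_i,A_i\psi\ra=\la\bar A_iu_i+F_i,\psi\ra\le C+C_\kappa\sqrt\cD .
\]
As $t_0-s_0\le C\kappa^2$, the integral of $g$ up to $t_0\wedge\tau$ is at most
$C\kappa^2+C_\kappa\sqrt\eta$. We choose $\eta$ so that this is at most $C\kappa^2$.

If $s_0>0$ then $Z_{s_0}=1$. If $s_0=0$, the exponential formula for Poisson processes
gives $\EE Z_0\le\exp(C\vartheta K\kappa^2)$. Apply the maximal inequality to the
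nonnegative supermartingale $Z_s\exp(-C\vartheta K\int_{s_0}^sg)$. Since
$\log Z_s\ge c\vartheta K\la\nu_i,f_s\ra$, we find that, outside an event of probability
$e^{-\vartheta K\kappa^2}$,
\begin{equation}\label{potgrid}
\la\nu_i(s),f_s\ra\le C\kappa^2\qquad\text{for all }s\in[s_0,t_0\wedge\tau].
\end{equation}

We have $\vartheta K\kappa^2\ge K^{1/d}/C_\kappa$, because $\eps\ge K^{-1/d}$. So,
with probability at least $1-C_\kappa/K$, the event $\Omega_1$ holds and
\eqref{potgrid} holds for both $i$, all $t_0\in\delta^2\mathbb N\cap[0,T+1]$, and all
$x$ in a $\delta$-net of $B(0,R)$. Choose $t_0\in[\tau,\tau+\delta^2]$. By
\eqref{loglip}, a translation by $\delta$ or a heat flow of duration $C\delta^2$
changes $\phi$ by a bounded factor. Therefore
\[
\int_0^{\kappa^2/2}e^{y\Delta}\Phi\nu_i(\tau)\,dy\le C\kappa^2
\]
on $B(0,R)$. The bound extends to $\RR^d$, because the kernel is radially decreasing
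and all individuals are in this ball. Finally
$\Gamma=\int_0^\infty e^{-y/\kappa^2}e^{y\Delta}dy$. Cutting this integral into pieces
of length $\kappa^2/2$ gives $U_\tau\le C\kappa^2<\kappa$.
\end{proof}

\begin{proof}[Proof of \eqref{rate2}]
Fix $\kappa$, then $\eta$, as above. The Poisson initial condition gives
$\EE\,\cE_0\le C/n$. By Lemma \ref{drift}, localization and Fatou's lemma, the
nonnegative process $X_t=e^{-Ct}\cE_t+c\int_0^te^{-Cs}\cD_s\,ds$ satisfies
$\EE X_S\le C(\eps^{2q}+1/n)$ for every stopping time $S\le\tau$. Hence, for $y>0$,
\[
\PP\Big(\sup_{t\le\tau}\cE_t+\int_0^\tau\cD\ge y\Big)
\le\frac Cy\Big(\eps^{2q}+\frac1n\Big).
\]
If $\tau<T$, then $U_\tau\ge\kappa$ or $\int_0^\tau\cD\ge\eta$, by right continuity.
The last bound with $y=\eta$ and Lemma \ref{potential} give
$\PP(\tau<T)\le C(\eps^{2q}+1/n)$. To conclude, note that
$\|\rho_\eps*w\|_{H^{-1}}^2\le C\cE$ by \eqref{equiv}, that
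$\|\rho_\eps*w\|_2^2\le C\cD$, and that $\|\rho_\eps*u-u\|_2\le C\eps^q$.
\end{proof}

\section{Sharpness of the thresholds}\label{sec6}

Fix a species $i$ with $u^i_0\ne0$.

\begin{proof}[Necessity in Theorem \ref{th1}]
Suppose $n\le B\log K$ along a subsequence. For small $\eta$, take $\rho\le1+\eta$
supported in the centered unit cube. A ball on which $u^i_0\ge c$ contains at least
$cK/\log K$ disjoint cubes of side $\eps$. Their initial populations are independent
Poisson variables. For the cube centered at $x$ the mean is
$\ell=n(u^i_0(x)+O(\eps))$. By Stirling's formula, its population is at most
$(1-2\eta)\ell$ with probability at least $c(1+\ell)^{-1/2}e^{-8\eta^2\ell}$. If
$\eta=\eta(B)$ is small, this exceeds $K^{-1/2}$ for large $K$. So, with probability
tending to one, $\rho_\eps*\nu^i_0(x)\le(1-\eta)u^i_0(x)+O(\eps)$ at one of the centers.
\end{proof}

\begin{proof}[Necessity in Theorem \ref{th2}]
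Suppose $n\le B$ along a subsequence. Keeping only the diagonal terms of the square,
\[
(\rho_\eps*\nu^i)^2\ge n^{-1}(\rho^2)_\eps*\nu^i .
\]
If convergence held for both $\rho$ and $\rho^2/\|\rho\|_2^2$, we would get
$(u^i)^2\ge\|\rho\|_2^2\,u^i/B$ everywhere. This is impossible, because $u^i_0$ is
continuous, is not identically zero, and vanishes at infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trap}]
Take no drift, births or deaths, and $G$ Gaussian, so that $G\ge g_0>0$ on $[-1,1]$.
Let $\sqrt a$ be smooth, with $a(v)=1$ for $v\le2$ and $a(v)=0$ for $v\ge3$. Let
$u_0\in\cS$ satisfy $0\le u_0\le1$ and $u_0=1$ on $[-2,2]$. The solution $u$ of the heat
equation solves \eqref{local}, and $(\mathbf H)$ and $(\mathbf S)$ hold. Choose $T$ so
that $\int_{-2}^2u_T<1$.

Call an interval of length $\eps$ a trap if it initially contains at least $3n/g_0$
individuals. These alone make $G_\eps*\nu\ge3$ on the interval. By pathwise uniqueness
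they never move. The diffusivity then vanishes on the trap at all times, and no
individual can cross it.

For $1\le n\le c\log K$ with $c$ small, an interval of length $\eps$ in $[-2,2]$ is a
trap with probability at least $e^{-Cn}\ge K^{-1/2}$. Disjoint intervals are
independent, and $\eps^{-1}\ge K/(c\log K)$. So, with probability tending to one, both
$[-2,-1]$ and $[1,2]$ contain a trap. In that case
$\nu_T([-2,2])\ge\nu_0([-1,1])$, and the right side tends to $2$ in probability.
\end{proof}

\section{Concluding remarks}

Local cross-diffusion describes the population once each individual has many more than
$\log K$ neighbors. For the two-species SKT system any diverging number is enough. Two
questions remain.

First, both theorems assume a smooth solution of \eqref{local} on $[0,T]$, and say
nothing beyond its lifespan. For two species with intraspecific competition,
\citet{BGZ} have recently obtained global classical solutions for arbitrary smooth data
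in bounded domains. We do not prove the analogue on $\RR^d$, which would make Theorem
\ref{th2} hold for every $T$ in that case.

Second, for SKT systems outside $(\mathbf H)'$, in particular with three or more
species, we do not know whether the empirical measures converge weakly when
$K\eps^d\to\infty$ and $K\eps^d=O(\log K)$. By Proposition \ref{trap}, linear stability
alone cannot decide this.

\begin{thebibliography}{99}
\bibitem[Amann(1990)]{Ama} Amann, H. (1990). Dynamic theory of quasilinear parabolic
equations II. \emph{Differential Integral Equations} 3, 13--75.
\bibitem[arXiv:2612.15945(2026)]{PME} arXiv:2612.15945 (2026). Convergence of particle
systems to the porous medium equation in the full moderate interaction regime.
\bibitem[Bahouri et~al.(2011)]{BCD} Bahouri, H., Chemin, J.-Y. and Danchin, R. (2011).
\emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer.
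\bibitem[Bai et~al.(2026)]{BGZ} Bai, X., Guo, H. and Zhou, M. (2026). Global classical
solutions and uniform boundedness for the two-species SKT system. arXiv:2612.32914.
\bibitem[Bansaye et~al.(2025)]{BBM} Bansaye, V., Bertolino, A. and Moussa, A. (2025).
Stability of non-conservative cross diffusion model and approximation by stochastic
particle systems. arXiv:2510.07138.
\bibitem[Bansaye et~al.(2021)]{BMM} Bansaye, V., Moussa, A. and Mu\~noz-Hern\'andez, F.
(2021). Stability of a cross-diffusion system and approximation by repulsive random
walks: a duality approach. arXiv:2109.07146.
\bibitem[Bol and Chen(2026)]{BC} Bol, L. and Chen, L. (2026). Mean-field derivation of a
two-dimensional signal-dependent parabolic-elliptic Keller-Segel system in algebraic
scaling. arXiv:2605.15718.
\bibitem[Bouton et~al.(2025)]{BDD} Bouton, H., Desvillettes, L. and Dietert, H. (2025).
Global strong solutions for the triangular Shigesada-Kawasaki-Teramoto cross-diffusion
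system in three dimensions and parabolic regularisation for increasing functions.
arXiv:2503.08186.
\bibitem[Chen et~al.(2021)]{CDHJ} Chen, L., Daus, E.~S., Holzinger, A. and J\"ungel, A.
(2021). Rigorous derivation of population cross-diffusion systems from moderately
interacting particle systems. \emph{J. Nonlinear Sci.} 31. arXiv:2010.12389.
\bibitem[Chen and J\"ungel(2019)]{CJ} Chen, X. and J\"ungel, A. (2019). When do
cross-diffusion systems have an entropy structure? arXiv:1908.06873.
\bibitem[Dietert and Moussa(2021)]{DM} Dietert, H. and Moussa, A. (2021). Persisting
entropy structure for nonlocal cross-diffusion systems. arXiv:2101.02893.
\bibitem[Fontbona and M\'el\'eard(2015)]{FM} Fontbona, J. and M\'el\'eard, S. (2015). Non
local Lotka-Volterra system with cross-diffusion in an heterogeneous medium.
\emph{J. Math. Biol.} 70, 829--854. We refer to the extended arXiv version.
\bibitem[Fontbona and Mu\~noz-Hern\'andez(2022)]{FMH} Fontbona, J. and
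Mu\~noz-Hern\'andez, F. (2022). Quantitative mean-field limit for interacting branching
diffusions. \emph{Electron. J. Probab.} 27, 1--32.
\bibitem[Gallagher and Moussa(2024)]{GM} Gallagher, I. and Moussa, A. (2024). The Cauchy
problem for quasi-linear parabolic systems revisited. arXiv:2407.08226.
\bibitem[Huber(2026)]{Hub} Huber, F. (2026). Gaussian fluctuations of the moderately
interacting Shigesada-Kawasaki-Teramoto particle system around the mollified mean-field
limit. arXiv:2611.08601.
\bibitem[Jourdain and M\'el\'eard(1998)]{JM} Jourdain, B. and M\'el\'eard, S. (1998).
Propagation of chaos and fluctuations for a moderate model with smooth initial data.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34, 727--766.
\bibitem[Li et~al.(2023)]{LCZ} Li, Y., Chen, L. and Zhang, Z. (2023). Convergence towards
the population cross-diffusion system from stochastic many-particle system.
arXiv:2301.03306.
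\bibitem[Moussa(2017)]{Mou} Moussa, A. (2017). From non-local to classical SKT systems:
triangular case with bounded coefficients. arXiv:1711.08662.
\bibitem[Oelschl\"ager(1985)]{Oel} Oelschl\"ager, K. (1985). A law of large numbers for
moderately interacting diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} 69, 279--322.
\bibitem[Shigesada et~al.(1979)]{SKT} Shigesada, N., Kawasaki, K. and Teramoto, E. (1979).
Spatial segregation of interacting species. \emph{J. Theoret. Biol.} 79, 83--99.
\bibitem[Shorack and Wellner(1986)]{SW} Shorack, G.~R. and Wellner, J.~A. (1986).
\emph{Empirical Processes with Applications to Statistics}. Wiley.
\end{thebibliography}

\end{document}
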